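# Optimal photon-pair generation in nonlinear metal-dielectric 1D photonic structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon-pair generation is optimized over all layered structures made of one transparent dielectric and $N$ absorbing metal layers of arbitrary thicknesses. For TE-polarized waves, the largest relative spectral density of pairs grows as $N^{(3-\beta_p-\beta_s-\beta_i)/2}$, where $\beta=\mathrm{Im}\,\varepsilon_M/|\varepsilon_D-\varepsilon_M|$ is taken at the pump, signal and idler frequencies. For degenerate pairs at a given internal pump amplitude, the prefactor is found in closed form, together with a graded structure that attains it. The largest density compatible with a given single-photon noise is determined exactly for these pairs and one nonlinear layer. If one wave is oblique and TM-polarized, the density is bounded independently of $N$. The TM bound excludes an amplitude enhancement of $10^5$ reported earlier for a GaN/Ag structure.

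## I. Introduction

Spontaneous parametric down-conversion (SPDC) in layered structures is enhanced by the interference of back-scattered waves [1]. Metal layers scatter strongly, but they also absorb.

Javůrek, Peřina Jr. and Svozilík [2] studied this competition numerically in periodic GaN/Ag structures. For five Ag layers they reported relative pair densities around $10^6$, an enhancement of the TM idler amplitude around $10^5$, and about one noise photon per pair. Their search covered a one-parameter family of structures.

SPDC in absorbing media has since been formulated in terms of Green functions [3,4] and applied to thin films [5]. General limits on the optical response are also known. Some are proportional to the volume of the absorbing material [6]. Others, for second-harmonic generation, are computed by Lagrange duality [7]. They do not involve the number of layers.

The closest ideas come from thin-film optics. Berning and Turner introduced the potential transmittance of absorbing films [8]. Spiller showed that absorbing films placed at the nodes of a standing wave can reflect almost perfectly [9]. Periodic and layer-by-layer optimizations of absorbing mirrors followed [10,11], and reflectance is known to saturate when the absorption cannot be avoided [12]. Resonances of lossless layered cavities have been optimized by Hamilton–Jacobi–Bellman methods [13]. We use node placement and this type of argument.

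Here we determine the optimum over all metal-dielectric structures, periodic or not. To our knowledge, its exponent, its prefactor and its exact trade-off with noise have not been obtained before.

The model is given in Sec. II and the optimized quantities in Sec. III. Mirrors are analyzed in Sec. IV and the optimal structure in Sec. V. Section VI treats TM waves and Sec. VII the noise. Section VIII concludes. Two estimates for individual layers are derived in Appendices A and B.

## II. Model of down-conversion in absorbing layers

The structure is surrounded by air. It consists of a dielectric with real permittivity $\varepsilon_D>1$ and at most $N$ layers of a metal with $\mathrm{Im}\,\varepsilon_M>0$ and $\mathrm{Re}\,\varepsilon_M<\varepsilon_D$. Both permittivities are local and depend on frequency. The nonlinear susceptibility $\chi(z)$ is an arbitrary function supported in the dielectric. The pump is a weak monochromatic plane wave.

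Consider a TE wave with vacuum wave number $k_0$ and external angle $\vartheta$. Normal incidence is included. Put $\kappa=k_0(\varepsilon_D-\sin^2\vartheta)^{1/2}$ and $x=\kappa z$. The electric field $u$ and its derivative $w=u'$ are continuous. They obey $w'=-u$ in the dielectric and

$$w'=(g-1)u,\qquad g=a-ib=\frac{\varepsilon_D-\varepsilon_M}{\varepsilon_D-\sin^2\vartheta}\tag{1}$$

in the metal, with $a,b>0$. A running wave of unit amplitude in the dielectric is assigned unit flux. The results depend on three constants:

$$\beta=\frac b{|g|}\in(0,1),\qquad \Lambda=\frac{8|g|}{3\beta^2},\qquad \sigma_0=\frac{(\varepsilon_D-\sin^2\vartheta)^{1/2}}{\cos\vartheta}>1.\tag{2}$$

Let $v_p$ be the pump field for unit incident flux. Let $v_s$ and $v_i$ be the fields excited by unit fluxes sent towards the structure from the signal and idler detectors.

In Green-function quantization [3,4], the field operator satisfies $[\hat E(x),\hat E^\dagger(x')]=4\,\mathrm{Im}\,G(x,x')$ in our units. The outgoing part of this relation is $[\hat b,\hat E^\dagger(x')]=v(x')$, where $\hat b$ annihilates an outgoing photon. To first order in $\chi$, the operator $\hat b_s$ acquires a term proportional to $\int f\hat E_i^\dagger\,dz$, with $f=\chi v_pv_s$.

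Up to a common factor, the spectral densities of pairs and of all signal photons are therefore $|\phi|^2$ and $n_s$, where

$$\phi=\int\chi\,v_pv_sv_i\,dz,\qquad n_s=4\iint f^*(z)\,\mathrm{Im}\,G_i(z,z')\,f(z')\,dz\,dz'.\tag{3}$$

These are the planar forms of the results of Ref. [4]. The ratio $|\phi|^2/n_s$ equals the fraction of the power emitted by the classical source $f$ that reaches the idler detector.

## III. Quantities characterizing pairs and mirrors

As in Refs. [1,2], we compare the structure with a phase-matched medium that has the same amount of nonlinearity and no boundaries. We use two normalizations:

$$\eta=\frac{|\phi|^2}{\left(\int|\chi|\,dz\right)^2},\qquad \eta_{\rm loc}=\frac{|\phi|^2}{\left(\int|\chi v_p|\,dz\right)^2}.\tag{4}$$

The first refers to a given incident pump and is the relative density of Ref. [2] up to normalization factors. The second refers to a given pump amplitude inside the nonlinear material. The noise ratio is $R_s=n_s/|\phi|^2-1$, and $R_i$ is defined in the same way. The heralding efficiency is $1/(1+R)$.

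For a given wave, any point divides the structure into two mirrors. The *front* mirror faces the port of that wave, and the other is the *back* mirror. In each mirror we take the solution that is purely outgoing in the air with unit flux, and let $x$ increase inwards.

The outward flux $J=\mathrm{Im}(uw^*)$ and the quantity $U=|u|^2+|w|^2$ define $\rho\ge0$ and a phase $\psi$:

$$U=2J\cosh\rho,\qquad |u|^2=J(\cosh\rho-\sinh\rho\cos\psi),\qquad uw^*=J(\sinh\rho\sin\psi+i).\tag{5}$$

Here $\sigma=e^\rho$ is the standing-wave ratio and $1/J$ is the potential transmittance [8]. At the outer surface, $J=1$ and $\sigma=\sigma_0$. In the dielectric, $J$ and $\sigma$ are constant and $\psi'=2$. A dielectric spacer can thus set $\psi$ to any value.

The admittance $Y=iw/u$ satisfies $\mathrm{Re}\,Y=J/|u|^2\ge1/\sigma$. It equals $1/\sigma$ at an antinode, where $\psi=\pi$.

The field $v$ is proportional to the back solution. Its Wronskian with the front solution has modulus 2, as is seen in the air. Hence

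$$|v|^2=\frac{4\,\mathrm{Re}\,Y_F}{J\,|Y_F+Y_B|^2}\le\min\left(\frac{4\sigma_F}{J},\ \sigma_B\right),\tag{6}$$

where $F$ and $B$ label the mirrors and $J$ belongs to the front one.

Let $M_N$ be the supremum of $|v|^2$ over all dielectric points of all structures with at most $N$ metal layers. Equations (3) and (4) give

$$\eta\le M_{N,p}M_{N,s}M_{N,i},\qquad \eta_{\rm loc}\le M_{N,s}M_{N,i}.\tag{7}$$

For a nonlinear film of vanishing thickness, $\eta$ and $\eta_{\rm loc}$ tend to $|v_pv_sv_i|^2$ and $|v_sv_i|^2$ at the film.

## IV. A metal-dielectric mirror

In the metal, Eq. (1) gives

$$J'=b|u|^2,\qquad U'=2\,\mathrm{Re}(guw^*)=a(|u|^2)'+2bJ.\tag{8}$$

In the variables of Eq. (5), the field equations become

$$\begin{aligned}(\ln J)'&=b(\cosh\rho-\sinh\rho\cos\psi),\\ \rho'&=a\sin\psi+b(\cosh\rho\cos\psi-\sinh\rho),\\ \psi'&=2+a(\coth\rho\cos\psi-1)-b\sin\psi/\sinh\rho.\end{aligned}\tag{9}$$

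The first two equations and the relation $\beta^2(a^2+b^2)=b^2$ yield the identity

$$(\ln J)'-\beta\rho'=b(\cosh\rho+\beta\sinh\rho)\,[1-\cos(\psi-\psi_*)],\tag{10}$$

where $\psi_*\in(0,\pi/2)$ and $\tan\psi_*=a/[\,|g|(\sinh\rho+\beta\cosh\rho)]$. Its right-hand side is nonnegative. Every mirror therefore obeys

$$J\ge(\sigma/\sigma_0)^\beta.\tag{11}$$

Maximizing $\rho'$ over $\psi$ gives

$$\rho'\le(|g|^2+b^2\sinh^2\rho)^{1/2}-b\sinh\rho\le\frac{|g|^2}{2b\sinh\rho}.$$

A mirror with total metal thickness $T$, in units of $1/\kappa$, thus has

$$\sigma+\sigma^{-1}\le\sigma_0+\sigma_0^{-1}+|g|^2T/b.\tag{12}$$

This is a planar counterpart of the volume bounds of Ref. [6].

Two further properties are proved in the appendices. Below, $c$, $c_0$, $C$ and $\sigma_*$ are positive constants that depend only on the materials, frequencies and angles.

**(A) One layer at large $\sigma$.** Suppose that a metal layer raises $\sigma$ to a value above $\sigma_*$. Write its thickness as $t=\tau/\sigma$, and put $X=\sigma\,\mathrm{Re}(u/w)$ at its center. Then $\tau$ and $|X|$ are at most $C$, and

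$$\begin{aligned}\Delta\ln J&=\frac{b\tau}{\sigma^2}\left(X^2+1+\frac{\tau^2}{12}\right)+O(\sigma^{-4}),\\ \Delta\rho&=\frac{2\tau}{\sigma^2}(aX+b)-\Delta\ln J+O(\sigma^{-4}).\end{aligned}\tag{13}$$

Conversely, any bounded values $X$ and $\tau\ge0$ can be realized in Eq. (13) by choosing the preceding spacer.

**(B) Thin layers.** Let every layer have thickness at most $t$ and be entered at the phase $\psi_*$. As long as $\sigma t\le c_0$, we have $\sigma'\ge|g|/2$ in the metal. Each layer adds at most $C\sigma t^3$ to $\ln J-\beta\ln(\sigma/\sigma_0)$.

The leading part of $\Delta\rho$ in Eq. (13) is largest at $X=a/b$ and $\tau=2/\beta$, where it equals $\Lambda/(2\sigma^2)$. A layer ending above $\sigma_*$ can therefore add at most $\Lambda+O(\sigma^{-2})$ to $\sigma^2$, and this increment can be reached. By (B), a fixed number of layers suffices to pass $\sigma_*$. Summing the increments shows that the best mirror with $n$ metal layers has

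$$\sigma^2=\Lambda n+O(\ln n).\tag{14}$$

A front mirror must also transmit, so we need the best increment of $q\rho-\ln J$ for a weight $q>\beta$. By Eq. (13), this increment is

$$\frac{\tau}{\sigma^2}\left[2q(aX+b)-(1+q)\,b\left(X^2+1+\frac{\tau^2}{12}\right)\right]+O(\sigma^{-4}).$$

The leading term is largest at

$$X=\frac{qa}{b(1+q)},\qquad \tau=\frac{2(q^2-\beta^2)^{1/2}}{\beta(1+q)}.\tag{15}$$

For bounded $q$ it follows that

$$q\,\Delta\rho-\Delta\ln J\le\frac{\Lambda H(q)}{2\sigma^2}+O(\sigma^{-4}),\qquad H(q)=\frac{(q^2-\beta^2)^{3/2}}{(1+q)^2},\tag{16}$$

with equality for the choice (15). The function $H$ increases from $0$ to $\infty$ on $[\beta,\infty)$.

## V. The most efficient structure

The main result is that, as $N\to\infty$,

$$\boxed{\begin{aligned}M_N&=[1+o(1)]\,K(\beta)\,\sigma_0^{\beta}\,(\Lambda N)^{(1-\beta)/2},\\ K(\beta)&=\left[\frac{(1+\beta)^5}{8}\right]^{(1+\beta)/2}\frac{(1-\beta)^{1-\beta}}{\beta^{3\beta/2}}.\end{aligned}}\tag{17}$$

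We first prove the upper bound and then construct a structure that reaches it.

### Upper bound

Put $\nu=(1-\beta)/N$ and define $q(\sigma)$ by $H(q)=\nu\sigma^2/\Lambda$. Since $d\rho=H'\,dq/(2H)$, integration gives

$$I(\sigma)\equiv\int_0^\sigma[q(\tilde\sigma)-\beta]\,\frac{d\tilde\sigma}{\tilde\sigma}=\frac{q-\beta}{2}+D(q),$$

$$D(q)=(1+\beta)\ln\frac{1+q}{1+\beta}-\frac{3\beta}{2}\ln\frac{q+\beta}{2\beta}.\tag{18}$$

We show that every mirror with $n\le N$ metal layers satisfies, uniformly,

$$\ln J\ge\beta\ln(\sigma/\sigma_0)+I(\sigma)-\nu n/2-o(1).\tag{19}$$

Fix $\gamma>0$ and introduce the increasing function

$$\Phi(\sigma)=\beta\ln\sigma+\max\{I(\sigma)-I(\gamma\sqrt N),\,0\}.$$

Spacers leave $\Phi-\ln J$ unchanged. For a metal layer there are three cases.

1. The layer does not raise $\sigma$. Then $\Phi-\ln J$ does not increase, because $J$ increases.
2. The layer raises $\sigma$ and ends below $\gamma\sqrt N$. Then $\Phi-\ln J$ does not increase, by Eq. (10).
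3. The layer raises $\sigma$ and ends at or above $\gamma\sqrt N$. For large $N$, property (A) applies. Take $q$ at the exit of the layer. It is bounded by Eq. (14), and $\Delta\Phi\le q\Delta\rho$. By Eq. (16), $\Phi-\ln J$ increases by at most $\nu/2+O(N^{-2})$.

Summation gives Eq. (19) with the error $I(\gamma\sqrt N)+O(1/N)$. The quantity $I(\gamma\sqrt N)$ does not depend on $N$ and vanishes as $\gamma\to0$. This proves Eq. (19).

Now put $y=1/\mathrm{Re}\,Y_F\le\sigma_F$ and $r=y/\sigma_B$. Equation (6) gives $|v|^2\le4y/[J(1+r)^2]$. The right-hand side of Eq. (19) increases with $\sigma$, so we may replace $\sigma_F$ by $y$ there. By Eq. (14), the front mirror has at most $N-\sigma_B^2/\Lambda+O(\ln N)$ layers. Therefore

$$\ln|v|^2\le\ln(4\sigma_0^\beta)+\frac{1-\beta}{2}+W+o(1),$$

$$W=(1-\beta)\ln y-I(y)-2\ln(1+r)-\frac{\nu\sigma_B^2}{2\Lambda}.\tag{20}$$

The function $W$ is concave in $(\ln y,\ln\sigma_B)$, so a stationary point is its global maximum. With $q=q(y)$, the stationarity conditions are

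$$1-q=\frac{2r}{1+r}=\frac{\nu\sigma_B^2}{\Lambda}.$$

They give both $r=(1-q)/(1+q)$ and $r^2=H(q)/(1-q)$. Hence $(1-q)^2=q^2-\beta^2$, and the maximum lies at

$$q_*=\frac{1+\beta^2}{2},\qquad \sigma_B^2=\frac{1+\beta}{2}\Lambda N,\qquad y_*^2=\frac{(1+\beta)^3(1-\beta)^2}{2(3+\beta^2)^2}\Lambda N.\tag{21}$$

Substitution into Eq. (20) leaves

$$|v|^2\le[1+o(1)]\,(1+q_*)^2\,\sigma_0^\beta\,y_*^{1-\beta}e^{-D(q_*)}.\tag{22}$$

Here

$$e^{D(q_*)}=2^{2\beta-1}\beta^{3\beta/2}(3+\beta^2)^{1+\beta}(1+\beta)^{-1-4\beta}.$$

The powers of $3+\beta^2$ cancel, and the right-hand side of Eq. (22) equals that of Eq. (17).

### A structure reaching the bound

Use $(1+\beta)N/2$ layers for a back mirror that attains Eq. (14). Build the front mirror from the outside in two stages.

In the first stage, use property (B) with $t=N^{-1/2}$ until $\sigma=\gamma\sqrt N$, for a small $\gamma$. This takes $O(\gamma N)$ layers and adds $O(\gamma^2)$ to $\ln J-\beta\ln(\sigma/\sigma_0)$.

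In the second stage, choose each layer by Eq. (15) with $q=q(\sigma)$. Differentiating the maximum in Eq. (16) with respect to $q$ shows that such a layer has

$$\Delta\rho=\frac{\Lambda H'(q)}{2\sigma^2}+O(N^{-2}),\qquad\text{and so}\qquad \Delta q=\nu+O(N^{-2}).$$

The value $q_*$ is thus reached after at most $(q_*-\beta)/\nu+O(1)=(1-\beta)N/2+O(1)$ layers. Equality holds in Eq. (16) for each of them. Summing, and using Eq. (18), we obtain

$$\ln J\to\beta\ln(y_*/\sigma_0)+D(q_*)$$

when first $N\to\infty$ and then $\gamma\to0$.

Finally, join the mirrors at a common antinode. There $Y_F=1/\sigma_F$ and $Y_B=1/\sigma_B$, so Eq. (6) reproduces the right-hand side of Eq. (22). The total number of layers is $N[1+O(\gamma)]$. Rescaling $N$ and letting $\gamma\to0$ completes the proof of Eq. (17).

The optimal mirrors are graded. Count the layers from the outside and put $\delta=1/(k_0|\varepsilon_D-\varepsilon_M|^{1/2})$. Apart from the initial stages, the physical thicknesses are asymptotically

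$$d_j^{B}=\delta\sqrt{\frac{3}{2j}},\qquad d_j^{F}=\delta\sqrt{\frac{3\nu}{2}}\,\left[(\beta+\nu j)^2-\beta^2\right]^{-1/4}.\tag{23}$$

### Photon-pair densities

Consider frequency-degenerate TE pairs that leave through the same face at angles $\pm\vartheta$. Then $v_s=v_i$, and a thin nonlinear film at the common antinode saturates the second bound in Eq. (7). The optimum over all structures and all profiles $\chi(z)$ is

$$\sup\eta_{\rm loc}=M_N^2=[1+o(1)]\,K(\beta)^2\sigma_0^{2\beta}(\Lambda N)^{1-\beta}.\tag{24}$$

As an illustration, take GaN and Ag at 800 nm and small $\vartheta$, with $\varepsilon_D=6.3$ [2] and $\varepsilon_M\approx-31+0.41i$ [14]. Then $\beta\approx0.011$, $\sqrt\Lambda\approx360$, $K\approx0.38$ and $\delta\approx21$ nm. The leading term of Eq. (24) is $1.7\times10^4N^{0.99}$. An all-TE process is allowed in GaN whose polar axis lies in the plane of the layers.

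We now include the pump. Assume that $\kappa_p,\kappa_s,\kappa_i$ are rationally independent, which is the generic case. For the degenerate pairs above, it suffices that $\kappa_p/\kappa_s$ be irrational. For any choice of entrance and exit faces and large $N$,

$$c\,N^{(3-\beta_p-\beta_s-\beta_i)/2}\le\sup\eta\le C\,N^{(3-\beta_p-\beta_s-\beta_i)/2}.\tag{25}$$

The upper bound follows from Eqs. (7) and (17).

For the lower bound, give each mirror $\lfloor N/2\rfloor$ layers of equal physical thickness $d_0/\sqrt N$. Treat the spacer phases of the three waves as independent for the moment, and choose them as in property (B). By Eq. (12), the condition $\sigma t\le c_0$ holds for all three waves if $d_0$ is small enough.

Property (B) and Eq. (12) then give, for each wave and both mirrors,

$$c\sqrt N\le\sigma\le C\sqrt N,\qquad J\le C\sigma^\beta.$$

At a common antinode, Eq. (6) gives $|v|^2\ge cN^{(1-\beta)/2}$ for each wave.

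By Kronecker's theorem, the phases $2\kappa_ml$ ($m=p,s,i$) produced by a spacer of thickness $l$ are dense on the torus. The fields depend continuously on the finitely many spacer phases. Real spacers therefore approximate the chosen phases as closely as required, and Eq. (25) follows.

The nonlinear layer need not be thin. Let all the dielectric have the same $|\chi|$, and let the central layer be much longer than the mirrors. Pole this layer periodically at the wave number $\kappa_p-\kappa_s-\kappa_i$. The product of the three standing waves contains this Fourier component with weight $1/4$, and the poling contributes $2/\pi$. Asymptotically, $\eta$ is only reduced by the factor $1/(4\pi^2)$, so Eq. (25) still holds.

## VI. Structures with an oblique TM wave

For TM polarization, let $u$ and $w$ be the tangential electric and magnetic fields, scaled so that $u'=w$ and $w'=-u$ in the dielectric. In the metal, Maxwell's equations give $u'=(1-g_2)w$ and $w'=(g_1-1)u$, with

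$$g_1=1-\frac{\varepsilon_M}{\varepsilon_D},\qquad g_2=\frac{(\varepsilon_D-\varepsilon_M)\sin^2\vartheta}{\varepsilon_M(\varepsilon_D-\sin^2\vartheta)}.$$

Both $b_k=-\mathrm{Im}\,g_k$ are positive for $\vartheta\neq0$. Equation (8) is replaced by

$$J'=b_1|u|^2+b_2|w|^2\ge2\sqrt{b_1b_2}\,|uw|,\qquad U'=2\,\mathrm{Re}[(g_1-g_2^*)uw^*].$$

It follows that $U'\le\Theta J'$, where $\Theta=|g_1-g_2^*|/\sqrt{b_1b_2}$. Also $J'\ge2\sqrt{b_1b_2}\,J$, because $|uw|\ge J$.

Let $\Theta_0$ be the larger of $\Theta$ and the value of $U$ at the outer surface. Every mirror then obeys

$$\sigma+\sigma^{-1}\le\Theta_0,\qquad J\ge e^{2\sqrt{b_1b_2}\,T}.\tag{26}$$

The first inequality is a saturation of the type described in Ref. [12].

The field $v$ is proportional to the back solution and carries at most unit flux, so its value of $U$ is at most $\Theta_0$. Equation (6) holds for $u$, and also for $w$ when $Y$ is replaced by $1/Y$. Thus

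$$U[v]\le\min\left(\Theta_0,\ 8\Theta_0\,e^{-2\sqrt{b_1b_2}\,T}\right),\tag{27}$$

where $T$ is the metal thickness between the point considered and the port of the TM wave.

Each of the other two waves has intensity at most $C(1+T)$ at this point. This follows from Eqs. (6) and (12) for a TE wave and from Eq. (27) for a TM wave. The product of the three intensities is at most $C(1+T)^2e^{-cT}$. Hence **$\eta$ is bounded independently of $N$ whenever one wave is oblique and TM-polarized.**

The process of Ref. [2] is of this kind. Its idler has wavelength 873.6 nm and angle $61.1^\circ$. With $\varepsilon_D=6.3$ and $\varepsilon_M\approx-38+0.5i$ [14], we find $\Theta_0\approx1.5\times10^3$. The idler field that enters Eq. (3) is therefore enhanced in amplitude by less than 40, in any structure made of these materials. An enhancement of $10^5$ would require $\mathrm{Im}\,\varepsilon_M<10^{-7}$.

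The discrepancy comes from the boundary conditions. In Ref. [2], the internal signal and idler fields are fixed by their *outgoing* amplitudes, which amounts to inverting the scattering matrix. Without absorption, this gives the complex conjugate of $v$ and is correct. With absorption, the resulting field diverges at the zeros of the determinant of the scattering matrix. These are the points of coherent perfect absorption [15].

By Eq. (27), an internal amplitude of $10^5$ needs an incoming amplitude above $10^3$. The outgoing amplitude in Ref. [2] is 1, so the scattering matrix has a singular value below $10^{-3}$. The reported peak thus marks almost perfect absorption, and it does not represent an enhanced pair emission.

## VII. Absorption and noise photons

We return to TE waves and confine $\chi$ to one dielectric layer, of any thickness and with any poling.

In the front mirror, the idler field radiated by the source $f$ is a multiple of the outgoing solution. For each unit of flux that reaches the detector, $J_i-1$ units are absorbed in this mirror. Hence $J_i\le1+R_s$. This remains true if only absorbed partners are counted as noise.

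Equations (6) and (11) give, throughout the nonlinear layer,

$$|v_i|^2\le\frac{4\sigma_F}{J_i}\le4\sigma_{0,i}\,J_i^{1/\beta_i-1}\le4\sigma_{0,i}(1+R_s)^{1/\beta_i-1}.$$

The same argument applies to the signal. For any number of metal layers, therefore,

$$\eta_{\rm loc}\le16\,\sigma_{0,s}\sigma_{0,i}\,(1+R_i)^{1/\beta_s-1}(1+R_s)^{1/\beta_i-1}.\tag{28}$$

For the degenerate pairs of Sec. V this bound is exact. Over all such structures with noise ratio at most $R>0$,

$$\boxed{\sup\eta_{\rm loc}=16\,\sigma_0^2\,(1+R)^{2/\beta-2}.}\tag{29}$$

To approach it, take $0<R'<R$ and use property (B) to reach $\sigma_F=\sigma_0(1+R')^{1/\beta}$. This needs $O(1/t)$ layers and adds $O(t^2)$ to $\ln J-\beta\ln(\sigma/\sigma_0)$. Thus $J\to1+R'$ as $t\to0$.

Next let $\sigma_B\to\infty$, using Eq. (14), and place a thin film at the common antinode. The film emits into the two mirrors in the ratio $\mathrm{Re}\,Y_F:\mathrm{Re}\,Y_B$. Hence

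$$1+R_s=J\left(1+\frac{\sigma_F}{\sigma_B}\right)\to1+R',\qquad |v|^2\to\frac{4\sigma_F}{J}.$$

Letting $R'\to R$ proves Eq. (29).

Unlimited brightness therefore forces unlimited noise, but for a good metal the noise grows very slowly. For the GaN/Ag values of Sec. V and $R=0.05$, Eq. (29) gives $\eta_{\rm loc}\approx6\times10^5$, a value approached only with very many ultrathin layers. Noise comparable to the pair flux, as found in Ref. [2], is thus not forced by the materials.

It does occur when brightness alone is maximized. The structure of Sec. V has asymptotically

$$1+R=\frac{2}{1+q_*}\left(\frac{y_*}{\sigma_0}\right)^\beta e^{D(q_*)},$$

which is about $2N^{\beta/2}$ for GaN/Ag.

## VIII. Conclusions

The spectral density of photon pairs has been optimized over all two-material metal-dielectric structures. For TE waves, it grows with the number of metal layers according to Eq. (25). For degenerate pairs at a given internal pump amplitude, the optimum is Eq. (24) and is reached by the graded mirrors of Eq. (23). Its exact trade-off with noise, for one nonlinear layer, is Eq. (29). An oblique TM wave prevents any unlimited growth.

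The bounds (11), (12) and (26)–(28) hold for every finite structure, whereas Eqs. (17) and (23)–(25) are asymptotic. We have not determined the sharp prefactor in Eq. (25), and its construction may need thick spacers. Linewidths and frequency-integrated fluxes have not been optimized. All results assume local bulk permittivities, which cease to describe real films a few nanometers thick.

## Appendix A: One metal layer at large standing-wave ratio

Label the entrance, center and exit of a layer by 1, $c$ and 2. Measure $x$ from the center and put $k^2=g-1$. Then $u=u_c\cosh kx+w_c\sinh(kx)/k$. The two terms have opposite parity, so

$$\Delta J=b|u_c|^2\int|\cosh kx|^2dx+b|w_c|^2\int\left|\frac{\sinh kx}{k}\right|^2dx.\tag{A1}$$

For $t\le1$, the integrals are at least $ct$ and $ct^3$. Moreover, $|U'|\le|g|U$ by Eq. (8).

Apply these facts to the last portion of an arbitrary layer, of length $\bar t=\min(t,1)$. They give $J_2\ge c\,\bar t^{\,3}U_2$, and hence $\sigma_2\le C/\bar t^{\,3}$. A layer that ends at large $\sigma_2$ is therefore thin.

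For such a layer, $U_1/J_1\ge e^{-|g|}U_2/J_2$. The entrance value $\sigma\equiv\sigma_1$ is thus large as well.

Expanding Eq. (A1) and integrating the second relation in Eq. (8), we obtain

$$\begin{aligned}\Delta J&=bt\left(|u_c|^2+\frac{t^2}{12}|w_c|^2\right)[1+O(t^2)],\\ \Delta U&=2t\,\mathrm{Re}(gu_cw_c^*)+O\!\left(t^3|u_cw_c|+t\,\Delta J\right).\end{aligned}\tag{A2}$$

If the layer raises $\sigma$, then $\Delta U>(U_1/J_1)\Delta J\ge\sigma\Delta J$. For large $\sigma$, Eq. (A2) then implies

$$|u_c|^2+\frac{t^2}{12}|w_c|^2\le\frac{C}{\sigma}|u_cw_c|.$$

With $\zeta=u/w$, this gives first $|\zeta_c|\le C/\sigma$ and then $t\le C/\sigma$. So $X$ and $\tau$ are bounded.

It follows that $U=|w_c|^2[1+O(\sigma^{-2})]$ throughout the layer and that $\Delta J=O(\sigma^{-3})|w_c|^2$. Consequently,

$$J_1=\frac{|w_c|^2}{\sigma}[1+O(\sigma^{-2})],\qquad \zeta_c=\frac{X+i}{\sigma}+O(\sigma^{-3}).$$

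Insert these relations into Eq. (A2). Since $\Delta\ln(2\cosh\rho)=\Delta\ln U-\Delta\ln J$ and $\tanh\rho=1+O(\sigma^{-2})$, we arrive at Eq. (13).

For the converse, choose the spacer so that the layer is entered near a node with $\mathrm{Re}\,\zeta_1=(X-\tau/2)/\sigma$. Equation (5) gives $\mathrm{Im}\,\zeta_1=1/\sigma+O(\sigma^{-3})$. In the metal, $\zeta'=1+(1-g)\zeta^2$. Hence $\zeta_c=(X+i)/\sigma+O(\sigma^{-3})$, and the same expansion applies.

## Appendix B: A sequence of thin metal layers

While $\rho\ge\frac12\ln\sigma_0$, Eq. (9) gives $|\psi'|\le C$ and $|\rho'|\le C\sigma$. The definition of $\psi_*$ gives $|d\psi_*/d\rho|\le C/\sigma$. In a layer entered at $\psi=\psi_*$, we therefore have $|\psi-\psi_*|\le Ct$ throughout.

Equation (10) then yields

$$0\le(\ln J)'-\beta\rho'\le C\sigma t^2.$$

Integration over the layer gives the excess $C\sigma t^3$ stated in property (B).

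By Eq. (9), $(\ln J)'\ge b/\sigma$. Hence

$$\sigma'=\sigma\rho'\ge|g|-C(\sigma t)^2\ge|g|/2$$

for $\sigma t\le c_0$, with $c_0$ small enough. In particular, $\rho$ increases from its initial value $\ln\sigma_0$. The condition on $\rho$ therefore persists through all the layers.
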